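\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\mathsf g}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hs}{\sideset{}{^h}\sum_f}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sym}{sym}

\title{Quantum variance of Hecke eigenforms in a single weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the fluctuations of the mass of holomorphic Hecke eigenforms on sets shrinking towards the cusp. Nordentoft, Petridis and Risager computed the variance on average over the weight $k$, for observables of mean zero, counting each form with the factor $L(1,\sym^2f)$. We show that the average is unnecessary outside a sparse set of $k$, and we remove the other two restrictions, at all scales down to the Planck scale. For fixed observables we prove that the Luo--Sarnak asymptotic holds in a single weight for all but $O(K^{1-\delta})$ weights $k\le K$.
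\end{abstract}
\maketitle

\section{Introduction}
The random wave model \cite{Be} predicts that eigenfunctions on a chaotic surface equidistribute, and it also predicts the size of their fluctuations. On the modular surface $M=\mathrm{PSL}_2(\Z)\backslash\mathbb H$ the variance of these fluctuations has been computed over long stretches of the spectrum. Holomorphic forms of weight $k$ make up one eigenspace of dimension about $k/12$, so one may ask whether the variance can be seen in that eigenspace alone.

\subsection{Quantum variance for holomorphic Hecke cusp forms}
Let $H_k$ be the Hecke basis of cusp forms of even weight $k$. Put $\kappa=k-1$ and $L_f=L(1,\sym^2f)$. Let $\nu$ and $\mu_f$ be the probability measures on $M$ proportional to $y^{-2}dxdy$ and $y^{k-2}\abs{f}^2dxdy$. Let $\mathcal S(M)$ consist of the smooth functions that decay rapidly at the cusp with all their derivatives. For $\psi\in\mathcal S(M)$ put
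\[
\V_k(\psi)=\sum_{f\in H_k}L_f\abs{\mu_f(\psi)-\nu(\psi)}^2,\qquad
\V^\natural_k(\psi)=\sum_{f\in H_k}\abs{\mu_f(\psi)-\nu(\psi)}^2 .
\]
Let $C^\infty_{0,0}(M)$ be the subspace where $\nu(\psi)=0$ and the constant term vanishes high in the cusp. On this subspace Luo and Sarnak \cite{LS2} proved, for $u\in C_c^\infty(\R_+)$, that
\begin{equation}\label{LS}
\frac1K\sum_{2\mid k}u(\kappa/K)\V_k(\psi)\longrightarrow B_\omega(\psi,\psi)\int u(y)dy .
\end{equation}
On a Hecke--Maass cusp form $\phi$ the form $B_\omega$ is a fixed positive multiple of $L(1/2,\phi)\norm{\phi}^2$. Sarnak and Zhao \cite{SZ} treated Maass forms and removed the factor $L_f$, and Nelson \cite{Ne1} developed a method for compact quotients. For upper bounds over shorter intervals see \cite{LS1,Ju,WWZ}. For the related second moment of symmetric square $L$-functions, Khan and Young \cite{KY} reach spectral intervals of length $T^{1/5+\e}$.

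\subsection{Quantum variance on shrinking sets}
Let $\mathcal S(M,B)$ consist of the $\psi\in\mathcal S(M)$ supported in $B=\{y>1\}$, and put $M_H\psi(x+iy)=\psi(x+iy/H)$ on $y>H$, extended by zero. The Planck scale is $H\asymp k$. For $0<\theta<1$ and $\psi\in\mathcal S(M,B)\cap C^\infty_{0,0}(M)$, Nordentoft, Petridis and Risager \cite[Theorem 1.3]{NPR} proved
\begin{equation}\label{NPR}
\sum_{2\mid k}u(\kappa/K)\V_k(M_{\kappa^\theta}\psi)=B_\theta(\psi,\psi)K^{1-\theta}\int u(y)y^{-\theta}dy+O(K^{1-\theta-\delta}),
\end{equation}
where $B_\theta$ changes at $\theta=1/2$. When $\nu(\psi)\ne0$ they obtained the upper bound $K^{2-2\theta-\min(1/5,1-\theta)+\e}$. In a single weight they computed the variance of shifted convolution sums of length at most $k^{1/2-\e}$ \cite{NPR2}, which corresponds to $\theta>1/2$.

\subsection{Asymptotics in a single weight}
Write $\psi=\sum_h\psi_h(y)e(hx)$ on $B$, with $\psi_h(y)=0$ for $y\le1$. For $\sigma\ge0$ and $h\ge1$ put
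\[
W_0(y)=\psi_0\Big(\frac1{4\pi y}\Big),\qquad W_h(y)=(\psi_h+\psi_{-h})\Big(\frac1{4\pi y}\Big)e^{-\sigma h^2/8y^2},
\]
and, with $w=\int W_0(y)dy$,
\begin{equation}\label{U}
U_0(y)=\sum_{j\ge1}W_0(jy)-\frac wy,\qquad U_d(y)=\sum_{j\ge1}W_{jd}(jy)\quad(d\ge1).
\end{equation}
We view $U=(U_d)$ as a vector in $\bigoplus_{d\ge0}L^2(\R_+,dy)$. Let $\varrho_d(\ell)$ be the number of roots of $r(r+d)$ modulo $\ell$. For a prime $p$ define
\[
(S_pU)_d(y)=U_{pd}(py),\quad (N_pU)_d=\frac{\varrho_d(p)}pU_d,\quad \T_p=S_p+S_p^*+N_p .
\]
The $\T_p$ commute, are self-adjoint, and have norm at most $2p^{-1/2}+2p^{-1}$. With $\beta(p)=-p/(p^2+p+1)$ we set
\[
Q_\sigma(\psi)=2\pi^2\norm U^2,\qquad
Q^\natural_\sigma(\psi)=\frac{2\pi^2}{\zeta(3)}\Big\langle\prod_p(1+\beta(p)\T_p)U,U\Big\rangle .
\]
The norm bound shows that $Q^\natural_\sigma\asymp Q_\sigma$.

\begin{thm}\label{main}
For every $\e>0$ there are $\delta>0$ and numbers $E_k\ge1$ with
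\[
\sum_{k\le K}E_k^2\ll K^{1+\e}
\]
such that for all $\psi\in\mathcal S(M,B)$, all even $k$ and all $1\le H\le\kappa$,
\begin{align*}
H\,\V_k(M_H\psi)&=Q_{H^2/\kappa}(\psi)+O_{\psi,\e}\big((H/k)^\delta+E_k/H\big),\\
H\,\V^\natural_k(M_H\psi)&=Q^\natural_{H^2/\kappa}(\psi)+O_{\psi,\e}\big((H/k)^\delta+E_k/H\big).
\end{align*}
\end{thm}

We have $Q_\sigma=Q_0+O(\sigma)$ and $Q_\sigma=Q_\infty+O(1/\sigma)$, where $Q_\infty$ retains only $U_0$. The same holds for $Q^\natural_\sigma$. Counting the $k$ with $E_k>k^{\theta-\e}$ gives the following.

\begin{cor}\label{cor}
Let $0<\theta<1$ and $\e>0$. Put $\sigma=0,1,\infty$ according as $\theta<1/2$, $\theta=1/2$, $\theta>1/2$. There are $\delta>0$ and a set of weights, with $O(1+K^{1-2\theta+\e})$ elements up to $K$, outside which
\[
\kappa^\theta\V_k(M_{\kappa^\theta}\psi)=Q_\sigma(\psi)+O_\psi(k^{-\delta}),\quad
\kappa^\theta\V^\natural_k(M_{\kappa^\theta}\psi)=Q^\natural_\sigma(\psi)+O_\psi(k^{-\delta})
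\]
for every $\psi\in\mathcal S(M,B)$.
\end{cor}

Summing Theorem \ref{main} over $k$ gives \eqref{NPR} with $B_\theta=Q_\sigma/2$, now for every $\psi\in\mathcal S(M,B)$. If $\nu(\psi)\neq0$ then $U_0\ne0$, so the upper bound quoted after \eqref{NPR} is replaced by an asymptotic of exact order $K^{1-\theta}$. Moreover, in \emph{every} weight the number of $f$ for which $\abs{H\mu_f(M_H\psi)-\nu(\psi)}$ exceeds a fixed positive constant is $O(H+k^{1/2+\e})$. Thus almost all forms of each weight equidistribute as soon as $H=o(k)$.

\begin{rem}
At $\theta=1/2$, writing $Q_1/2$ in the variables of \cite{NPR} gives the damping factor $e^{-4\pi^2y^2}$ in place of the factor $e^{-2\pi^2y^2(m^2+n^2)}$ printed there. Their proof leads to the same factor, because the Gaussian in $W_h(hy)$ does not depend on $h$.
\end{rem}

\subsection{Fixed observables}
At $H=1$ the error in Theorem \ref{main} is as large as the main term. A further argument covers this endpoint.

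\begin{thm}\label{fixed}
There is an absolute $\delta>0$ such that for every $\psi\in\mathcal S(M)$ there are constants $Q(\psi)$, $Q^\natural(\psi)$ with
\[
\sum_{k\le K,\ 2\mid k}\Big(\abs{\V_k(\psi)-Q(\psi)}^2+\abs{\V^\natural_k(\psi)-Q^\natural(\psi)}^2\Big)\ll_\psi K^{1-\delta}.
\]
On $C^\infty_{0,0}(M)$ we have $Q(\psi)=2B_\omega(\psi,\psi)$. If $\phi$ is a Hecke--Maass cusp form with Hecke eigenvalues $\lambda_\phi(n)$, then
\[
Q^\natural(\phi)=\frac{Q(\phi)}{\zeta(2)}\prod_p\Big(1-\frac{\lambda_\phi(p)}{\sqrt p\,(p+1)}\Big).
\]
\end{thm}

Hence both variances are within $K^{-\delta/3}$ of their limits for all but $O(K^{1-\delta/3})$ weights $k\le K$. The Euler product is the one found in \cite{SZ} for long averages of Maass forms.

One would like to have no exceptional weights at all. We obtain this for $\theta>1/2$, but we do not prove it for $0\le\theta\le1/2$. At $\theta=0$ it would give, by Watson's formula \cite{Wat}, the Lindel\"of bound for $L(1/2,\sym^2f\times\phi)$ on average over each $H_k$ whenever $L(1/2,\phi)\neq0$.

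\subsection{The method}
As in \cite{LS2,NPR} we start from the Petersson formula. One Poisson summation produces the exponential sums of Zagier's trace formula \cite{Za}. It exhibits the off-diagonal term as a trigonometric sum in $k$, and two large sieve inequalities bound its mean square.

For Theorem \ref{fixed} we express this mean square through Eisenstein series, in the spirit of Nelson's observation \cite{Ne2} that the squared modulus of a theta function has no cuspidal part. The Hecke eigenvalues at $p^2$ have mean one for Eisenstein series, while their Sato--Tate mean is zero. A single amplifier therefore detects all these Eisenstein series at once. We estimate the amplified norm by mixing, a technique due to Venkatesh \cite{Ve}, and we choose vectors in the Kirillov model as Blomer and Harcos do \cite{BH}. Our removal of $L_f$ follows the strategy of \cite{SZ}.

Section 2 treats shifted convolution sums, and Section 3 proves Theorem \ref{main}. Section 4 contains the amplification, and Section 5 proves Theorem \ref{fixed}.

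\section{The variance of shifted convolution sums in a single weight}
Throughout, $\eta>0$ is small, $K$ is large and $Z=K^\eta$. We write $k\sim K$ if $k$ is even and $K<k\le4K$. The letter $C$ denotes varying absolute constants, and $A\prec B$ means $A\ll_\eta Z^CB$. A quantity is \emph{negligible} if it is $O(K^{-100})$. Fix $J$ large in terms of $\eta$. A function $W$ is \emph{admissible} if it is supported in $[1/Z,Z]$ and $\abs{W^{(j)}}\le Z^j$ for $0\le j\le J$. A function is \emph{flat} if its derivatives of order $j\le J$ are $O(Z^{C(j+1)})$.

Put $\sum^h_fa_f=2\pi^2\kappa^{-1}\sum_{f\in H_k}a_f/L_f$. The Petersson formula reads
\[
\hs\lambda_f(m')\lambda_f(m)=\delta_{m,m'}+2\pi i^k\sum_{c\ge1}\frac{S(m',m;c)}cJ_\kappa\Big(\frac{4\pi\sqrt{mm'}}c\Big).
\]
For $d\ge0$ let
\[
A_f(d,W)=\sum_{r\ge1}\lambda_f(r(r+d))W\Big(\frac{r+d/2}X\Big).
\]
We consider
\begin{equation}\label{twisted}
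\hs\lambda_f(\ell^2)A_f(d_1,W_1)\overline{A_f(d_2,W_2)}
\end{equation}
for $1\le X\le KZ$, $d_1,d_2\le Z$, squarefree $\ell\le Z$ and arbitrary admissible $W_1,W_2$. By the Hecke relations, $\lambda_f(\ell^2)\lambda_f(r_2(r_2+d_2))$ is the sum of $\lambda_f(m)$ over
\[
m=\ell^2r_2(r_2+d_2)/g^2,\qquad g\mid(\ell^2,r_2(r_2+d_2)).
\]
The Petersson formula then splits \eqref{twisted} into a diagonal term and an off-diagonal term $\mathcal O_k$.

\begin{thm}\label{od}
Let $E_k^*$ be the supremum of $K\abs{\mathcal O_k}/X^2$ over all the above data. Then $\sum_{k\sim K}(E^*_k)^2\prec K$.
\end{thm}

\subsection{Roots of quadratic congruences}
For $\Delta\equiv0,1\bmod4$ put
\[
\rho_d(\Delta;c)=\sum_{\substack{b\bmod 2c\\ b^2\equiv\Delta\,(4c)}}e\Big(\frac{db}{2c}\Big),\quad
\rho^*_d(\Delta;c)=\frac1c\sum_{\substack{b\bmod2c\\ b\equiv\Delta\,(2)}}S\Big(\frac{b^2-\Delta}4,0;c\Big)e\Big(\frac{db}{2c}\Big).
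\]
Detecting the congruence by Ramanujan sums to the moduli $c/j$ gives
\begin{equation}\label{recombine}
\rho_h(\Delta;c)=\sum_{j\mid(h,c)}\rho^*_{h/j}(\Delta;c/j).
\end{equation}

\begin{lem}\label{weyl}
Uniformly in $d$ and $\Delta$, for $T,Y\ge1$,
\[
\sum_{c\le T}\abs{\rho_d^*(\Delta;c)}\ll T^{1+\e},\qquad
\sum_{\abs\Delta\le Y}\max_{y\le T}\Big|\sum_{c\le y}\rho^*_d(\Delta;c)\Big|^2\ll(Y+T^2)T^{1+\e}.
\]
\end{lem}
\begin{proof}
From $\abs{S(n,0;c)}\le\sum_{c'\mid(n,c)}c'$ we get $\abs{\rho^*_d(\Delta;c)}\le\sum_{c'\mid c}\rho_0(\Delta;c')\ll c^\e s$, where $s^2$ is the largest square dividing $c$. The first bound follows.

For the second, write $\Delta=t^2-4m$ with $t\in\{0,1\}$ fixed. Opening the Ramanujan sum gives $\rho_d^*(\Delta;c)=\sum^*_{a\bmod c}G(a,c)e(am/c)$. Here $cG(a,c)$ is a quadratic Gauss sum, so $\abs{G(a,c)}^2\le2/c$. By the large sieve \cite[Theorem 7.11]{IK}, the sum over $c$ in a set $I\subset[1,T]$ has second moment $\ll(Y+T^2)\abs I$. Finally split $[1,y]$ into $O(\log 2T)$ binary intervals and apply Cauchy--Schwarz.
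\end{proof}

\subsection{Poisson summation}
Since $J_\kappa(x)\ll(ex/2\kappa)^\kappa$, we may restrict $\mathcal O_k$ to $c\prec X^2/K$. In particular we may assume $K\prec X^2$. Substituting $r=\bar ax$ inside the Kloosterman sum shows that
\[
\frac1c\sum_{r\bmod c}S(r(r+d),m;c)e\Big(\frac{t(r+d/2)}c\Big)=\rho_d^*(\Delta;c),\qquad \Delta=t^2-4m .
\]
Put $n=2r_2+d_2$. Poisson summation in $r_1$ gives, up to a negligible error,
\begin{equation}\label{poisson}
\mathcal O_k=2\pi i^k\sum_{g,n}\overline{W_2\Big(\frac n{2X}\Big)}\sum_{t\in\Z}\ \sum_{c\prec X^2/K}\frac{\rho^*_{d_1}(\Delta;c)}c\,I,
\end{equation}
where
\[
I=\int W_1\Big(\frac xX\Big)J_\kappa\Big(\frac{4\pi}c\sqrt{m(x^2-d_1^2/4)}\Big)e\Big(-\frac{tx}c\Big)dx .
\]
The discriminant satisfies
\begin{equation}\label{uv}
g^2\Delta=D-uv,\qquad u=\ell n-gt,\quad v=\ell n+gt,\quad D=\ell^2d_2^2 .
\end{equation}
We call the pair $(n,t)$ \emph{degenerate} if $uv=0$. For the other pairs $X\prec\abs\Delta$, and each value of $\Delta$ arises from $\prec1$ of them. Put $c_\Delta=X\abs\Delta^{1/2}/K$, so that $c_\Delta\prec\abs\Delta^{1/2}$.

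\begin{lem}\label{integral}
For degenerate pairs, $I$ is negligible unless $K\prec X$ and $c\prec1$, and then $I\prec1$.

The other pairs contribute negligibly unless $\Delta<0$ and $c\prec c_\Delta$. In that case, with $\alpha_0=\arcsin(t/2\sqrt m)$ and up to a negligible error,
\[
I=\frac c{2\pi\abs\Delta^{1/2}}\big(e^{-i\kappa\alpha_0}G_--e^{i\kappa\alpha_0}G_+\big).
\]
The $G_\pm$ are smooth in the real variables $\kappa\asymp K$ and $1\le c\prec c_\Delta$, and for $j,j'\in\{0,1\}$,
\[
(\kappa\partial_\kappa)^{j'}(c\partial_c)^jG_\pm\prec1,\qquad
(c\partial_c)^j\Big(G_\pm-W_1\Big(\frac{\mp\kappa c}{2\pi X\abs\Delta^{1/2}}\Big)\Big)\prec\frac1{c_\Delta}.
\]
\end{lem}
\begin{proof}
Bessel's integral gives
\[
I=\frac X{2\pi}\int_{-\pi}^{\pi}e^{-i\kappa\alpha}G\Big(\lambda(\alpha),\frac{\sin\alpha}c\Big)d\alpha,\qquad
\lambda(\alpha)=\frac Xc(2\sqrt m\sin\alpha-t),
\]
where
\[
G(\lambda,s)=\int W_1(y)e(\lambda y-s\xi(y))dy,\quad \xi(y)=2\sqrt m\Big(Xy-\sqrt{X^2y^2-d_1^2/4}\Big).
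\]
The function $\xi$ is flat on the support of $W_1$. So $G$ is flat, and by partial integration we may cut it off smoothly to $\lambda\prec1$. The error is negligible even after summation over $t$. On the remaining range
\begin{equation}\label{cos}
4m\cos^2\alpha+\Delta=t^2-4m\sin^2\alpha\prec c .
\end{equation}
Put $\Lambda=X(\abs\Delta+c)^{1/2}/c$. Then $\lambda'\prec\Lambda$, and the higher derivatives of $\lambda$ are $\prec X^2/c\le\Lambda^2$. By partial integration in $\alpha$, the integral is negligible unless $K\prec\Lambda$.

For a degenerate pair $\Delta\prec1$, so this forces $\sqrt c\prec X/K$. The argument $z$ of the Bessel function then satisfies $K^2\prec z$, and $J_\kappa(z)\ll z^{-1/2}$ gives $I\prec1$.

For the other pairs $c\prec X\prec\abs\Delta$, so $K\prec\Lambda$ means $c\prec c_\Delta$. Now \eqref{cos} forces $\Delta<0$. Fold the integral by $\alpha\mapsto\pi-\alpha$, recall that $\kappa$ is odd, and take $\lambda$ as the variable. This gives the stated formula with
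\[
G_\pm=\int e^{\pm i\kappa(\alpha-\alpha_0)}\frac{\abs\Delta^{1/2}}{2\sqrt m\cos\alpha}\,G\Big(\lambda,\frac{\sin\alpha_0}c+\frac\lambda{2X\sqrt m}\Big)d\lambda .
\]
Here $2\sqrt m\cos\alpha$ and $\alpha-\alpha_0$ equal $\abs\Delta^{1/2}$ and $c\lambda/(X\abs\Delta^{1/2})$ up to relative errors $\prec c/\abs\Delta\prec1/c_\Delta$. These errors obey the same bound after applying $c\partial_c$. In particular $\kappa(\alpha-\alpha_0)\prec1$, and the first estimate follows.

Dropping the errors and the term $\lambda/(2X\sqrt m)$, Fourier inversion leaves $W_1(y)e(-\xi(y)\sin\alpha_0/c)$ at $y=\mp\kappa c/(2\pi X\abs\Delta^{1/2})$. Where this is nonzero we have $c_\Delta\prec c$, so the exponential may be replaced by $1$.
\end{proof}

\subsection{The large sieve in the weight}
Fix $X,d_1,d_2,\ell,g$, and put
\[
\gamma(\Delta)=\max_{y\le Z^Cc_\Delta}\Big|\sum_{c\le y}\rho^*_{d_1}(\Delta;c)\Big| .
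\]

\begin{lem}\label{sieve}
Let $Y\prec X^2$. Let $a_\kappa(n,t)$ be supported on non-degenerate pairs with $X\prec n\prec X$ and $-Y\le\Delta<0$. Suppose that $a_\kappa$ and $\kappa\partial_\kappa a_\kappa$ are $\prec\gamma(\Delta)\abs\Delta^{-1/2}$. Then
\[
\sum_{k\sim K}\Big|\sum_{n,t}a_\kappa(n,t)e^{\pm i\kappa\alpha_0}\Big|^2\prec\frac{X^3\sqrt Y}K .
\]
\end{lem}
\begin{proof}
Writing $a_\kappa=a_K+\int_K^\kappa\partial_xa_x\,dx$ and using Minkowski's inequality, we may assume that $a_\kappa$ is independent of $\kappa$. Majorize the sum over $k$ by a weight with compactly supported Fourier transform. This bounds it by $O(K\sum\abs{a(n,t)}^2N(n,t))$, where $N(n,t)$ counts the pairs $(n',t')$ whose angle is within $1/K$ of $\alpha_0$.

We have $\sin\alpha_0-gt/(\ell n)\prec X^{-2}\prec K^{-1}$, so these pairs satisfy $tn'-t'n\prec X^2/K$. This determinant is a multiple of $\gcd(n,t)$, and its value fixes $n'$ modulo $n/\gcd(n,t)$. Hence
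\[
N(n,t)\prec X^2/K+\gcd(n,t).
\]
The second bound of Lemma \ref{weyl}, applied dyadically, gives $\sum_{n,t}\gamma(\Delta)^2/\abs\Delta\prec X\sqrt Y/K$. So the term $X^2/K$ contributes $\prec X^3\sqrt Y/K$.

The first bound of Lemma \ref{weyl} gives $\gamma(\Delta)^2/\abs\Delta\prec X^2/K^2$. Also $\gcd(n,t)$ divides $u$ and $v$, and $uv\prec Y$, so $\sum\gcd(n,t)\prec Y$. The second term thus contributes $\prec X^2Y/K$, which is acceptable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{od}]
First fix all the data. By Lemma \ref{integral}, the degenerate pairs contribute $\prec X^2/K$ to each $\mathcal O_k$. For the other pairs, partial summation in $c$ shows that
\[
a_\kappa(n,t)=\overline{W_2(n/2X)}\abs\Delta^{-1/2}\sum_c\rho^*_{d_1}(\Delta;c)G_\pm
\]
satisfies the hypothesis of Lemma \ref{sieve}. Thus $\sum_{k\sim K}\abs{\mathcal O_k}^2\prec X^4/K$.

It remains to move the supremum inside. There are $\prec1$ choices of $d_1,d_2,\ell$ and of a power of two $X_0$ with $X_0\le X<2X_0$. By Mellin inversion, $W_i(x/X)$ is an integral of the functions $\chi(x/X_0)(x/X_0)^{i\tau}$, with a fixed cutoff $\chi$ and coefficients $\prec1$. The range $\abs\tau>Z^3$ is negligible. The remaining functions are admissible with $Z^5$ in place of $Z$. Minkowski's inequality finishes the proof.
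\end{proof}

\section{Computing the quantum variance on shrinking sets}
From now on implied constants may depend on $\psi$. We write $E_k$ for any sequence as in Theorem \ref{main}, with $\e$ as small as we please.

\subsection{The value at one}
Fix $W_*\in C_c^\infty((1/2,1))$ of integral one. The function $\omega(y)=y\sum_{j\geq1}W_*(jy)$ vanishes for $y\ge1$. By Poisson summation, $\omega-1$ vanishes to infinite order at $0$. Put
\[
\mathcal R_f(R)=\frac{L_f}{\zeta(2)}-\frac1R\sum_n\lambda_f(n)^2W_*\Big(\frac nR\Big)=\frac{L_f}{\zeta(2)}-\sum_r\frac{\lambda_f(r^2)}r\omega\Big(\frac rR\Big).
\]

\begin{lem}\label{tail}
For $k\sim K$ and $R\ge1$ we have $\sum^h_f\abs{\mathcal R_f(R)}^2\ll R^{-1}+E_k/(K+R)$.
\end{lem}
\begin{proof}
Use Theorem \ref{od} with $\eta$ small in terms of $\e$. Let $\abs\tau\le Z^{1/2}$. The approximate functional equation \cite[Theorem 5.3]{IK} writes $L(1/2+i\tau,\sym^2f)$ as a combination of sums $X^{-1/2}A_f(0,W)$ with $X\le KZ$, $W$ admissible, and coefficients of total size $\prec1$. Hence its harmonic second moment is $\prec1+E_k^*$. Since
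\[
\mathcal R_f(R)=-\frac1{2\pi i}\int_{(1/2)}\frac{\zeta(s)L(s,\sym^2f)}{\zeta(2s)}\widehat W_*(s)R^{s-1}ds,
\]
with $\widehat W_*$ the Mellin transform, we obtain the bound $E_k/R$. This settles $R\ge K$.

For $R<K$ we have $\mathcal R_f(R)-\mathcal R_f(2R)=R^{-1}A_f(0,W)$, with $X=R$ and $W(y)=(\omega(y/2)-\omega(y))/y$. Up to a negligible error, $W$ is a bounded multiple of an admissible function. By Theorem \ref{od} the difference has second moment $\ll1/R+(1+E_k^*)/K$. Now sum over dyadic scales from $R$ to $K$ with Minkowski's inequality.
\end{proof}

Extend $\beta$ and $\T$ multiplicatively to squarefree integers, and put $\beta(\ell)=0$ otherwise.

\begin{lem}\label{invert}
There is $\delta_1=\delta_1(\eta)>0$ such that, with $O(Z)$ exceptions among all forms of all weights $k\sim K$,
\[
\frac1{L_f}=\frac1{\zeta(3)}\sum_\ell\beta(\ell)\omega(\ell/Z)\lambda_f(\ell^2)+O(K^{-\delta_1}).
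\]
\end{lem}
\begin{proof}
The series $\sum\beta(\ell)\lambda_f(\ell^2)\ell^{-s}$ equals $1/L(1+s,\sym^2f)$ times an Euler product which converges absolutely for $\Re s>-1/2$ and equals $\zeta(3)$ at $s=0$. By the density theorem of \cite{HT}, the functions $L(s,\sym^2f)$ with $k\sim K$ have in total $O(K^{C(1-\alpha)+\e})$ zeros with $\Re s\ge\alpha$, $\abs{\Im s}\le K$.

So, for some $\delta'>0$, all but $O(Z)$ of them have no zeros in $\Re s\ge1-2\delta'$, $\abs{\Im s}\le K$. For these, the Borel--Carath\'eodory and three circles theorems give $1/L(s,\sym^2f)\ll K^\e$ in $\Re s\ge1-\delta'$, $\abs{\Im s}\le K/2$. Apply Mellin inversion to $\omega$ and move the contour to $\Re s=-\delta'$.
\end{proof}

\subsection{From observables to shifted convolution sums}
Put $X=\kappa/H$, $\sigma=H^2/\kappa$ and $a_f=\kappa L_f(\mu_f-\nu)(M_H\psi)/2\pi^2$. Then
\begin{equation}\label{variance}
H\V_k(M_H\psi)=\frac{2\pi^2}X\hs\abs{a_f}^2,\qquad H\V^\natural_k(M_H\psi)=\frac{2\pi^2}X\hs\frac{\abs{a_f}^2}{L_f}.
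\end{equation}
Let $\mathbf t$ be a gamma variable of mean $1$ and variance $1/\kappa$, and write $x=n+\abs h/2$. Unfolding gives
\[
\frac{\kappa L_f}{2\pi^2}\mu_f(M_H\psi)=\sum_{h\in\Z}\sum_{n\ge1}\lambda_f(n)\lambda_f(n+\abs h)\Big(1-\frac{h^2}{4x^2}\Big)^{\kappa/2}\mathbb E\,\psi_h\Big(\frac{X\mathbf t}{4\pi x}\Big).
\]
Taylor's formula shows that $\mathbb E\psi_h(y\mathbf t)-\psi_h(y)\ll\kappa^{-1}(1+\abs h)^{-3}\min(1,y^3)$. Also $0\le e^{-Nz}-(1-z)^N\le1/N$ for $0\le z\le1\le N$, and $\nu(M_H\psi)=12w/H$. With Deligne's bound we obtain
\begin{equation}\label{unfold}
a_f=\sum_{h\ge0}\sum_{n\geq1}\lambda_f(n)\lambda_f(n+h)W_h\Big(\frac xX\Big)-\frac{wXL_f}{\zeta(2)}+O(XK^{-1+\e}).
\end{equation}

The $W_h$ vanish for $y\ge1$. Each of their derivatives is $O_A(y^A(1+h)^{-A})$, uniformly in $\sigma$. Put $Z_0=Z^{1/4}$. With negligible error we discard $h>Z_0$ and cut $W_h$ off smoothly below $1/Z_0$. If $X<K^{1/3}$, then $\sigma\gg K^{1/3}$ and we also discard all $h\ge1$.

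Next subtract $w'Z_0^{-1}W_*(y/Z_0)$ from the truncated $W_0$, with $w'$ chosen so that the integral becomes zero. The difference $w'-w$ is negligible. Call the resulting functions $\widetilde W_h$, and let $\widetilde U$ be the vector attached to them by \eqref{U}.

By Poisson summation $\widetilde U_0$ vanishes to infinite order at $0$, uniformly in $Z$. After a negligible truncation, the $\widetilde U_d$ are therefore bounded multiples of admissible functions, of total variation $O((1+d)^{-2})$. Moreover $\widetilde U_0(y)\ll\min(1,1/y)$ and $\norm{U-\widetilde U}\ll Z_0^{-1/2}$.

Write $A_f[U]=\sum_dA_f(d,U_d)$. By the Hecke relations, \eqref{unfold} becomes
\[
a_f=A_f[\widetilde U]-wX\mathcal R_f(XZ_0)+O(XK^{-1+\e}).
\]
Lemma \ref{tail} now gives
\begin{equation}\label{approx}
\frac1X\hs\abs{a_f-A_f[\widetilde U]}^2\ll\frac1{Z_0}+\frac{E_k}{H+Z_0}.
\end{equation}
The $\e$ implicit in $E_k$ may here be chosen independently of $\eta$.

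\subsection{The diagonal term}
\begin{lem}\label{diag}
For squarefree $\ell\le Z$, the diagonal term of $\sum^h_f\lambda_f(\ell^2)\abs{A_f[\widetilde U]}^2$ is
\[
X\langle\T_\ell\widetilde U,\widetilde U\rangle+O\big(\ell^\e\min(1,X\ell^{-1/2})\big).
\]
\end{lem}
\begin{proof}
Write $\ell=\ell_0\ell_1\ell_2$ and $g=\ell_1\ell_2^2$. With $n_i=2r_i+d_i$, the diagonal condition is
\[
(\ell_2n_1)^2-(\ell_0n_2)^2=(\ell_2d_1)^2-(\ell_0d_2)^2 .
\]
If $X\ge K^{1/3}$, a nonzero right side forces $n_i\prec1$, which is outside the support. If $X<K^{1/3}$, then $d_1=d_2=0$. So both sides vanish, and
\begin{equation}\label{family}
(d_1,r_1)=\ell_0(d,r),\qquad(d_2,r_2)=\ell_2(d,r),\qquad\ell_1\mid r(r+d).
\end{equation}
Replace the sum over $r$ in each class modulo $\ell_1$ by an integral. Up to $O(\ell^\e)$ this gives
\[
X\sum_{\ell_0\ell_1\ell_2=\ell}\sum_d\frac{\varrho_d(\ell_1)}{\ell_1}\int\widetilde U_{\ell_0d}(\ell_0y)\overline{\widetilde U_{\ell_2d}(\ell_2y)}dy=X\langle\T_\ell\widetilde U,\widetilde U\rangle .
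\]
If $X<\sqrt\ell$, only $d=0$ occurs. Since $\sum_r\abs{\widetilde U_0(jr/X)}^2\ll X/j$, both the sum and the integral are then $O(X\ell^{-1/2+\e})$ by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K$ to be a power of two, and put $F_k=Z^C(E_k+E_k^*)$ with $C$ large. Theorem \ref{od} and Lemma \ref{diag} give
\begin{equation}\label{twistedmain}
\frac1X\hs\lambda_f(\ell^2)\abs{A_f[\widetilde U]}^2=\langle\T_\ell\widetilde U,\widetilde U\rangle+O\Big(\ell^\e\min(X^{-1},\ell^{-1/2})+\frac{F_k}H\Big).
\end{equation}
Take $\ell=1$ and use \eqref{variance}, \eqref{approx} and Cauchy--Schwarz. For the cross term we use $\sqrt x\le Z_0^{-1/2}+Z_0^{1/2}x$. After enlarging $C$,
\[
H\V_k(M_H\psi)=2\pi^2\norm U^2+O(X^{-1}+Z_0^{-1/2}+F_k/H).
\]

For $\V_k^\natural$, recall that $1/\log k\ll L_f\ll k^\e$ \cite{HL}. So we may again replace $a_f$ by $A_f[\widetilde U]$, losing a logarithm in the error. Now insert Lemma \ref{invert}. As $A_f[\widetilde U]\prec X$, the exceptional forms contribute $\prec X/K\ll1/H$. Then apply \eqref{twistedmain} for each $\ell$. Its first error term sums to $O(X^{-1/2})$. Since $\norm{\beta(\ell)\T_\ell}\ll\ell^{-3/2+\e}$, the main terms sum to $Q^\natural_\sigma(\psi)+O(Z_0^{-1/2})$.

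Finally take $\eta$ small in terms of $\e$, and rename $F_k$ as $E_k$.
\end{proof}

\section{Amplifying the Eisenstein spectrum}
Let $\mathfrak q(a,b,c)=b^2-4ac$. Let $\varphi$ be a smooth flat function on $\R^3$, compactly supported where $\mathfrak q<0$ and $\abs{\mathbf x}\prec1$. Assume that
\begin{equation}\label{zero}
\int\varphi(\mathbf x)e(\xi\mathfrak q(\mathbf x))d\mathbf x=0\qquad\text{for all }\xi\in\R .
\end{equation}
For $\Delta\in\Q$, and primitive characters $\chi_1,\chi_2$ of conductor $\prec1$, put
\[
R(\Delta)=\sum_{\mathbf x\in\Z^3,\ \mathfrak q(\mathbf x)=\Delta}\varphi(\mathbf x/K),\qquad
\lambda_\tau(N)=\sum_{uv=N}\chi_1(u)\chi_2(v)(u/v)^{i\tau}.
\]

\begin{prop}\label{amp}
There is an absolute $\delta_0>0$ such that, for integers $1\le g,j\prec1$ and $0\le D\prec1$,
\[
\int_{1\le\abs\tau\le KZ^C}\abs{S(\tau)}^2d\tau\prec K^{5-\delta_0},\qquad S(\tau)=\sum_{N\ge1}\lambda_\tau(N)R\Big(\frac{D-jN}{g^2}\Big).
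\]
\end{prop}

Let $n(x)$ and $n^-(z)$ be the upper and lower unipotent subgroups of $\SL_2(\R)$, and let $a(y)=\mathrm{diag}(y^{1/2},y^{-1/2})$. We use the same letters for their lifts to the metaplectic double cover. For $4\mid q$ we lift $\Gamma_1(q)$ by the theta multiplier. We identify $\Gamma_1(q)$-invariant functions with functions on the adelic quotient, which carries its probability measure. For an integer $m$, let $t_m$ be the adele equal to $\mathrm{diag}(p^i,p^{-i})$ at each $p^i\,\|\,m$ and trivial elsewhere. It acts by right translation. We use three known results.

\begin{enumerate}[label=(\Alph*)]
\item\label{mix} Let $\Xi_1,\Xi_2$ be functions on a congruence quotient of $\SL_2(\R)$, bounded by $1$ together with their first right derivatives. For $y\ge1$, uniformly in the level,
\[
\int\Xi_1(\g)\Xi_2(\g a(y))d\g=\int\Xi_1\int\Xi_2+O(y^{-1/4+\e}).
\]
This follows from Selberg's bound $3/16$; see \cite[\S9.1]{Ve}.

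\item\label{meta} Let $P$ be a genuine square integrable function on the metaplectic quotient, of level prime to $m$. Then $\langle t_mP,P\rangle\ll m^{-1/2+\e}\norm P^2$. If $P$ is orthogonal to all elementary theta functions, the exponent improves to $-3/4+\e$.

Indeed, an unramified genuine representation with parameter $s$ has spherical function $\ll(i+1)p^{-i(1-\abs{\Re s})}$ at $t_{p^i}$, and unitarity gives $\abs{\Re s}\le1/2$. The continuous spectrum has $\Re s=0$ \cite{Ge}. The discrete spectrum orthogonal to the theta functions has the parameters of cusp forms on $\mathrm{PGL}_2$ \cite{Wa}, and these satisfy $\abs{\Re s}\le1/4$ \cite{GJ}.

\item\label{primes} If $\chi$ is a character modulo $q$, $\abs\tau\ge1$ and $x\ge y\ge q\exp((\log(3+\abs\tau))^{3/4})$, then $\sum_{y<p\le x}\chi(p)p^{-1+i\tau}\ll1$ with an absolute constant \cite[Lemmas 3.2 and 4.2]{Ko}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{amp}]
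\emph{The theta series.} Let $\pi_W$ be the Weil representation attached to $\mathfrak q$, so that $\pi_W(n(x)a(y))\varphi(\mathbf x)=y^{3/4}e(x\mathfrak q(\mathbf x))\varphi(\sqrt y\mathbf x)$. Put $\varphi_g(\mathbf x)=\varphi(\mathbf x/g)$ and
\[
\Theta_0(\g)=\sum_{\mathbf x\in\Z^3}\pi_W(\g)\varphi_g(\mathbf x),\qquad\Theta(\g)=\Theta_0(a(g^2)\g).
\]
Then $\Theta_0$ has level $4$, and $\Theta$ is an adelic translate of it, of level $4g^2$. We have
\[
\Theta(n(x)a(K^{-2}))=(g/K)^{3/2}\sum_\Delta R(\Delta)e(g^2\Delta x).
\]
By \eqref{zero} and the Bruhat decomposition, $\pi_W(\g)\varphi_g(0)=0$ for all $\g$. At height $y\gg1$ in any cusp, $\Theta_0$ is bounded by a constant times
\[
y^{3/4}\sum_{\mathbf x\in\frac14\Z^3}\abs{\pi_W(\mathsf k)\varphi_g(\sqrt y\mathbf x)},
\]
with $\mathsf k$ in the maximal compact subgroup. The term $\mathbf x=0$ vanishes. So $\Theta_0$, $\Theta$ and their derivatives of any fixed order are $\prec1$ everywhere.

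We claim that $\Theta_0$ is orthogonal to all elementary theta functions. On $\Gamma_1(4)$ the holomorphic forms of weight $1/2$ are the multiples of Jacobi's $\vartheta$, and there are no cusp forms of weight $3/2$. So only the representations generated by $\vartheta$ and $\bar\vartheta$ matter. The weights in $\Theta_0$ lie in $1/2+2\Z$, which excludes $\bar\vartheta$. The group $n(x)$ acts on the representation of $\vartheta$ with spectrum in $[0,\infty)$. It acts on $\Theta_0$ with spectrum in $(-\infty,0)$, by the support of $\varphi$. The claim follows, and it passes to $\Theta$ and its derivatives.

\emph{The Eisenstein series.} Choose a flat cutoff $w_1$, supported in $[Z^{-C},Z^C]$, with $w_1(jN/K^2)=1$ on the support of the sum $S(\tau)$. For this we may assume that $1\prec-\mathfrak q$ on the support of $\varphi$. Indeed, a smooth cutoff in $\mathfrak q$ preserves \eqref{zero}; we make this support condition part of the hypotheses on $\varphi$, and it holds in our application.

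The $\lambda_\tau(N)$ are the Hecke eigenvalues of a unitary Eisenstein representation. Take its newvector at the finite places, and at infinity the vector with Kirillov function $y^{1/2}w_1(y)$, as in \cite{BH}. After left translation by $a(j)$ we get an Eisenstein series $F_\tau$ of level $\prec1$ with
\[
F_\tau(n(x)a(K^{-2}))=\text{constant}+\frac{\sqrt j}K\sum_N\lambda_\tau(N)w_1(jN/K^2)e(jNx).
\]
The norm of the inducing vector is $\prec\abs{L(1+2i\tau,\chi_1\bar\chi_2)}$ times the norm of the Kirillov function in $L^2(dy/y)$, and hence is $\prec1$.

Let $\mathsf A,\mathsf Y$ be the generators of $a(e^s)$ and $n^-(z)$. In the Kirillov model they act by $y\partial_y$ and by a constant times $y\partial_y^2+(1/4+\tau^2)/y$. Since $\tau\prec K$, the norm bound persists for any derivative $F'_\tau$ of $F_\tau$ by a fixed monomial in $\mathsf A$ and $K^{-2}\mathsf Y$. Bessel's inequality gives, for bounded compactly supported $\Phi$,
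\begin{equation}\label{bessel}
\int_{1\le\abs\tau\le KZ^C}\Big|\int\Phi F'_\tau\Big|^2d\tau\prec\norm\Phi^2 .
\end{equation}

\emph{An inner product.} Let $q\prec1$ be a common level of $\Theta$ and $F_\tau$. Put
\[
\mathcal I(s,z)=\int_0^1(\Theta F_\tau)\big(n(x)a(e^s)n^-(z)a(K^{-2})\big)e(-Dx)dx .
\]
Since $R(D/g^2)=0$, the constant term of $F_\tau$ drops out, and
\[
\mathcal I(0,0)=g^{3/2}j^{1/2}K^{-5/2}S(\tau).
\]
There are $p_0,p_3\in C_c^1(\R)$ such that $h(0)=\int(p_0h+p_3h''')$ for all smooth $h$; for $p_3$ take a cutoff of $-\max(x,0)^2/2$. Apply this identity in both $s$ and $z$. Derivatives in these variables are combinations of right derivatives by monomials in $\mathsf A$ and $K^{-2}\mathsf Y$, with coefficients polynomial in $z$. Also $e^{-s}dx\,ds\,dz$ is Haar measure. By Leibniz' rule and folding, $\mathcal I(0,0)$ is a sum of $O(1)$ terms
\[
\int\Phi F'_\tau,\qquad\Phi(\g)=\Theta'(\g)\overline{P(\g a(K^2))},
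\]
with coefficients $\prec1$. Here $\Theta'$ is a derivative of $\Theta$, and $P$ is the genuine Poincar\'e series on $\Gamma_1(q)$ of a function $e(Dx)p(s,z)$, with $p\in C^1_c(\R^2)$ fixed. This series has $O(1)$ nonzero terms at each point. So $P$ has compact support, and $P$ and its first derivatives are $\prec1$. The function $\Phi$ descends to $\SL_2$ and is independent of $\tau$.

For $(m,q)=1$, apply \ref{mix} to $(t_m\Theta')\overline{\Theta'}$ and $\overline{(t_mP)}P$, and then apply \ref{meta}. This gives
\begin{equation}\label{corr}
c(m):=\langle t_m\Phi,\Phi\rangle\prec m^{-5/4}+K^{-1/2}\qquad(m\le K).
\end{equation}

\emph{The amplifier.} For $p\nmid q$, let $\mathsf R_p$ average over the $p^2+p$ cosets in $\SL_2(\Z_p)t_p\SL_2(\Z_p)$. This operator is real and self-adjoint. The eigenvalue of $(p+1)\mathsf R_p$ on $F'_\tau$ is
\[
1-1/p+2\Re\big(\chi_1\bar\chi_2(p)p^{2i\tau}\big).
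\]
Put $\mathcal A=\sum(1+1/p)\mathsf R_p$, summed over $K^{2\delta_0}<p\le K^{1/5}$. If $\eta$ is small in terms of $\delta_0$, then \ref{primes} shows that its eigenvalue is $\log(1/(10\delta_0))+O(1)$ for $1\le\abs\tau\le KZ^C$. Fix $\delta_0<1/10$ so that this is at least $1$. Then \eqref{bessel}, applied to $\mathcal A\Phi$, gives
\[
\int_{1\le\abs\tau\le KZ^C}\Big|\int\Phi F'_\tau\Big|^2d\tau\prec\norm{\mathcal A\Phi}^2 .
\]
For $p\ne p'$ we have $\langle\mathsf R_p\Phi,\mathsf R_{p'}\Phi\rangle=c(pp')$, while
\[
\norm{\mathsf R_p\Phi}^2=\frac{c(1)+(p-1)c(p)+p^2c(p^2)}{p^2+p}.
\]
By \eqref{corr},
\[
\norm{\mathcal A\Phi}^2\prec\sum_pp^{-2}+\Big(\sum_pp^{-5/4}\Big)^2+K^{2/5-1/2}\ll K^{-\delta_0}.\qedhere
\]
\end{proof}

\section{Quantum variance for fixed observables}
Let $\psi\in\mathcal S(M)$. Choose a smooth $\chi\ge0$ with $\chi(y)=0$ for $y\le1/2$ and $\chi(y)=1$ for $y\ge3/4$. Then $\psi$ is the Poincar\'e series of
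\[
\Psi(z)=\psi(z)\chi(y)\Big/\sum_{\gamma\in\Gamma_\infty\backslash\mathrm{PSL}_2(\Z)}\chi(\Im\gamma z).
\]
Section 3 applies with $H=1$ and $X=\kappa$, using the Fourier coefficients of $\Psi$. Replacing $\sigma=1/\kappa$ by $0$ stays within the error in \eqref{unfold}. Then $\widetilde U$ depends on $K$ but not on $k$.

\begin{prop}\label{endpoint}
Let $\eta$ be a sufficiently small absolute constant. Consider vectors $U'$ whose components are flat, are supported in $[Z^{-3},Z^3]$, and vanish for $d>Z^3$. There is a conjugate-linear functional $\mathcal B_K$ such that, for all such $U'$ and squarefree $\ell\le Z$,
\[
\sum_{k\sim K}\Big|\frac1\kappa\hs\lambda_f(\ell^2)A_f[\widetilde U]\overline{A_f[U']}-\mathcal B_K(\T_\ell U')\Big|^2\ll\frac KZ .
\]
\end{prop}
\begin{proof}
We use Section 2 with a fixed power of $Z$ in place of $Z$. By the proof of Lemma \ref{diag}, the diagonal term is $\kappa\langle\widetilde U,\T_\ell U'\rangle$ with an error $\prec1$.

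\emph{Degenerate pairs.} Here $t=\pm\ell_0n/\ell_2$. Together with $g\mid r_2(r_2+d_2)$, this forces $(d_2,r_2)=\ell_2(d,r)$ and $\ell_1\mid r(r+d)$, exactly as in \eqref{family}. Put $d'=\ell_0d$ and $y'=\ell_0(r+d/2)/\kappa$. Then $t=\pm2\kappa y'$ and $\Delta=d'^2$, and only $c\le Z^C$ matters. For $K^2\prec z$, Debye's expansion gives
\[
i^kJ_\kappa(z)=\sqrt{\frac2{\pi z}}\Big(\cos\Big(z+\frac{\kappa^2}{2z}+\frac\pi4\Big)+O(K^{-3/2})\Big).
\]
One exponential in the cosine contributes negligibly, by partial integration. The other shows that, up to $O(1/K)$, the quantity $i^kI$ equals
\[
\frac{\sqrt c}{2\sqrt2\pi}\int\frac{\widetilde U_{d_1}(y)}{\sqrt{yy'}}\exp\Big(\pm i\Big(\frac c{8\pi yy'}-\frac\pi{2c}\Big(\frac{d_1^2y'}y+\frac{d'^2y}{y'}\Big)+\frac\pi4\Big)\Big)dy .
\]
Multiply this by $2\pi\rho^*_{d_1}(d'^2;c)/c$, and sum over the sign, $d_1$ and $c$. Call the result $U^\dagger_{d'}(y')$. This function is independent of $k$ and $\ell$. Summing over $r$ as in Lemma \ref{diag}, the degenerate pairs contribute $\kappa\langle U^\dagger,\T_\ell U'\rangle$ with an error $\prec1$. We take $\mathcal B_K=\langle\widetilde U+U^\dagger,\cdot\,\rangle$.

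\emph{Non-degenerate pairs.} Replace $G_\pm$ by its leading term from Lemma \ref{integral}. By partial summation and Lemma \ref{weyl}, the error in \eqref{poisson} is $\prec\sum_{d_1}\sum_\Delta\gamma(\Delta)/\abs\Delta\prec K^{1/2}$. Summing over $d_1$ with \eqref{recombine}, we are left with $i^k$ times
\begin{equation}\label{left}
\sum_{n,t}\overline{U'_{d_2}\Big(\frac n{2\kappa}\Big)}\frac{\mathcal W(\Delta)}{\abs\Delta^{1/2}}e^{-i\kappa\alpha_0},\qquad
\mathcal W(\Delta)=\sum_{h,c}\rho_h(\Delta;c)\widetilde W_h\Big(\frac c{2\pi\abs\Delta^{1/2}}\Big),
\end{equation}
for each $d_2$ and $g$. It suffices to show that the square of \eqref{left} sums to $O(K^3Z^{-20})$ over $k\sim K$.

Split \eqref{left} smoothly at $\abs\Delta=K^2Z^{-C_1}$, with $C_1$ a large absolute constant. Lemma \ref{sieve} disposes of the lower range. In the upper range, the variables in \eqref{uv} satisfy $K\prec u,v\prec K$, and
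\[
\alpha_0-\alpha(u/v)\prec K^{-2},\qquad\alpha(x)=\arcsin\frac{1-x}{1+x}.
\]
By Lemma \ref{weyl}, replacing $\alpha_0$ by $\alpha(u/v)$ costs $\prec K^{1/2}$.

Insert redundant smooth cutoffs in $\Delta$ and $u/v$. Apply Mellin inversion to $U'_{d_2}$, noting that $2\ell n=\sqrt{uv}\,(\sqrt{u/v}+\sqrt{v/u})$. This separates $\kappa$, $\Delta$ and $u/v$ at a cost $\prec1$, and leaves sums
\[
\Sigma_k=\frac1K\sum_{u,v}w_2(\Delta/K^2)\mathcal W(\Delta)\,w_3(u/v)e^{-i\kappa\alpha(u/v)} .
\]
Here $w_2(-x)$ and $w_3(x)$ are flat and supported in $[Z^{-C},Z^C]$. The positive integers $u,v$ are restricted only by congruences modulo $4\ell g$.

Choose $\varpi\in C_c^\infty(\R)$ with $\sum_{i\in\Z}\varpi(x+i)=1$. For $c>0$ put
\[
\varphi(a,b,c)=w_2(\mathfrak q)\varpi(x)\sum_h\widetilde W_h\Big(\frac1{4\pi y}\Big)e(hx),\qquad x+iy=\frac{b+i\sqrt{-\mathfrak q}}{2c},
\]
and put $\varphi=0$ otherwise. Then $w_2(\Delta/K^2)\mathcal W(\Delta)=R(\Delta)$. The function $\varphi$ is flat, and on its support $\abs{\mathbf x}\prec1\prec-\mathfrak q$. Lebesgue measure is a constant times $\abs{\mathfrak q}^{1/2}d\mathfrak q\,y^{-2}dxdy$. So \eqref{zero} holds, because $\int\varpi(x)e(hx)dx=0$ for $h\ne0$ and $\int\widetilde W_0=0$.

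Let $\sum_k\abs{\epsilon_k}^2=1$, and write
\[
w_3(x)\sum_{k\sim K}\epsilon_ke^{-i\kappa\alpha(x)}=\int b(\tau)x^{i\tau}d\tau .
\]
We have $x\alpha'(x)=-\sqrt x/(1+x)$. Plancherel's formula therefore gives $\int\abs b^2\prec1$, and partial integration restricts $\tau$ to $K\prec\abs\tau\prec K$. The congruence conditions are a combination, with coefficients of total size $\prec1$, of the functions $1_{j_1\mid u}\chi_1(u/j_1)1_{j_2\mid v}\chi_2(v/j_2)$ with $\chi_1,\chi_2$ primitive. Cauchy--Schwarz and Proposition \ref{amp} give $\abs{\sum\epsilon_k\Sigma_k}^2\prec K^{3-\delta_0}$. By duality $\sum_k\abs{\Sigma_k}^2\prec K^{3-\delta_0}$, which suffices for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Fix $\eta$ as in Proposition \ref{endpoint}, and let the $\e$ in $E_k$ be much smaller. The proof of Theorem \ref{main} gives $\V_k(\psi)\ll E_k$. By \eqref{approx}, replacing $a_f$ by $A_f[\widetilde U]$ changes $\V_k$ and $\V_k^\natural$ by $O(E_kZ_0^{-1/2}\log K)$. Proposition \ref{endpoint} with $\ell=1$ thus gives numbers $b_K$ with
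\[
\sum_{k\sim K}\abs{\V_k(\psi)-b_K}^2\ll K^{1-\delta}.
\]
The ranges $k\sim K$ and $k\sim2K$ share $\gg K$ weights. Hence $b_K-b_{2K}\ll K^{-\delta/2}$. Along powers of two, $b_K$ therefore converges at this rate to a limit $Q(\psi)$. This proves the estimate for $\V_k$, and \eqref{LS} identifies the limit on $C^\infty_{0,0}(M)$.

For $\V^\natural_k$, set aside the $O(Z)$ weights that contain an exception to Lemma \ref{invert}. For the other weights, insert that lemma, apply Proposition \ref{endpoint} for each $\ell$, and argue as above. The weights set aside contribute $O((Z+K^{1-\delta})\log^2K)$, since $\V^\natural_k\ll\V_k\log k$. Decreasing $\delta$ gives the estimate for $\V_k^\natural$.

Finally let $\psi=\phi$ be a Hecke--Maass cusp form. Then $w=0$, so $U-\widetilde U$ is negligible. The Hecke operator
\[
T_p\Psi(z)=p^{-1/2}\Big(\Psi(pz)+\sum_{b\bmod p}\Psi\Big(\frac{z+b}p\Big)\Big)
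\]
commutes with forming Poincar\'e series. The operator $p^{-1/2}T_p$ sends $W_h(y)$ to $W_{ph}(py)+p^{-1}1_{p\mid h}W_{h/p}(y/p)$. By \eqref{U} it acts on $U$ as $\T_p-1/p$. Applying \eqref{unfold} to these Hecke translates, we find that
\[
A_f[\T_\ell\widetilde U]-A_f[\widetilde U]\prod_{p\mid\ell}\Big(\frac{\lambda_\phi(p)}{\sqrt p}+\frac1p\Big)\prec1 .
\]
Proposition \ref{endpoint} gives the same main term for $(\ell,\widetilde U)$ as for $(1,\T_\ell\widetilde U)$. So the twist by $\lambda_f(\ell^2)$ multiplies the main term by the last product, with a power saving error. Since $\lambda_\phi(p)\ll p^{1/4}$, the sum over $\ell$ converges absolutely, and
\[
Q^\natural(\phi)=\frac{Q(\phi)}{\zeta(3)}\prod_p\Big(1-\frac{\sqrt p\,\lambda_\phi(p)+1}{p^2+p+1}\Big).
\]
This equals the product in the theorem.
\end{proof}

\end{document}
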